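\documentclass[seceq]{ptptex}
\usepackage{amsmath}

\begin{document}

\title{Spin-isospin locking versus spin polarization\\ in high density quark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{
The two-flavor Nambu-Jona-Lasinio model with a tensor-type interaction is studied in the mean field approximation with all twelve attractive tensor condensates, instead of the single one used so far. The quark spectrum is obtained exactly. Without the Dirac sea, it is proved that the spin polarized state is never a local minimum. An isotropic state with spin locked to isospin lies below every condensate of rank one or two with the same norm, at any chemical potential, temperature and color superconducting gap. In cold unpaired matter it is the unique optimum among all condensates of a given norm, up to $0.48$ times the chemical potential. With the Dirac sea and the usual three-momentum cutoff, the continuous onset of spin polarization in such matter is preempted by a first-order transition.
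}

\maketitle

\section{Introduction}

The phase of quark matter at high baryon density and low temperature is an open question of quantum chromodynamics, and it bears on the interior of compact stars. Besides two-flavor color superconductivity (2SC), a spin polarized (SP) phase has been proposed in the Nambu-Jona-Lasinio (NJL) model with a tensor-type interaction \cite{1,2}. Tsue et al.\ \cite{3} found numerically that, as the chemical potential $\mu$ increases, the 2SC phase gives way to a coexistence region and then to the SP phase. Later work added the Dirac sea and the temperature $T$ \cite{4}, axial-vector mean fields \cite{5}, a comparison of regularizations \cite{6} and applications to twin stars \cite{7}.

These studies all keep a single spin direction in the tensor condensate. The interaction, however, is equally attractive in twelve channels. Here, all of them are retained, and the Fermi sea is shown to prefer a spin-isospin locked (L) state to the SP state. The idea of locking is taken from the B phase of $^3$He \cite{8}, color-spin locking \cite{9} and the $\beta$ phase of Fermi liquids \cite{10}. To our knowledge, the tensor NJL model has not been analyzed in this way.

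The spectrum is derived in \S2 and an exact formula for the pressure in \S3. The L state is compared with the SP state in \S4 and with arbitrary condensates in \S5. The Dirac sea is treated in \S6.

\section{Thermodynamic potential for a general tensor condensate}

We use the model of Ref.~\cite{3}: the massless two-flavor NJL Lagrangian, a scalar diquark interaction with coupling $G_c$, and
\begin{align}
{\cal L}_T&=-\frac G4\sum_{\mu\ne\nu}\left[(\bar\psi\gamma^\mu\gamma^\nu\vec\tau\psi)(\bar\psi\gamma_\mu\gamma_\nu\vec\tau\psi)+(\bar\psi i\gamma_5\gamma^\mu\gamma^\nu\psi)(\bar\psi i\gamma_5\gamma_\mu\gamma_\nu\psi)\right]\nonumber\\
&=\frac G2\sum_{i=1}^3\left[(\bar\psi\Sigma_i\vec\tau\psi)^2+(\bar\psi i\gamma_5\Sigma_i\psi)^2-(\bar\psi i\gamma_5\Sigma_i\vec\tau\psi)^2-(\bar\psi\Sigma_i\psi)^2\right].
\end{align}
As in that work, the mean fields are homogeneous, the two flavors share one chemical potential, and the chiral condensate is set to zero. The attractive terms define a real $3\times4$ matrix $F$,
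\begin{equation}
F_{ia}=-G\langle\bar\psi\Sigma_i\tau_a\psi\rangle\quad(a=1,2,3),\qquad F_{i4}=-G\langle\bar\psi i\gamma_5\Sigma_i\psi\rangle .
\end{equation}
Rotations and chiral transformations act on $F$ as $SO(3)\times SO(4)$. They bring it to diagonal form with entries $0\le F_1\le F_2\le F_3$. In this form, parity and the joint rotations by $\pi$ in space and isospace are unbroken, so the repulsive bilinears have zero mean. We write
\begin{equation}
Q=FF^T,\qquad q_j=F_j^2,\qquad s={\rm tr}\,Q=3\bar F^2 .
\end{equation}
The SP state has $F_1=F_2=0$. The L state has $F_1=F_2=F_3=\bar F$, and its mean field is $\bar F\bar\psi\,\vec\Sigma\cdot\vec\tau\,\psi$.

For each color, the Hamiltonian is
\begin{equation}
H({\mib p})=\sum_{i=1}^3\sum_{A=0}^4X_{iA}\Sigma_i\Gamma_A,\qquad X=({\mib p}\,|\,F),\qquad \Gamma_A=(\gamma_5,\ \gamma^0\vec\tau,\ i\gamma^0\gamma_5).
\end{equation}
The five $\Gamma_A$ are Hermitian, square to one, anticommute with each other and commute with $\Sigma_i$. The singular value decomposition of $X$ therefore gives $H=\sum_jr_j\Sigma'_j\Gamma'_j$, where the primed matrices obey the same algebra. The three $\Sigma'_j\Gamma'_j$ are commuting involutions whose nontrivial products are traceless. Hence the eight eigenvalues are
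\begin{equation}\label{spec}
\pm r_1\pm r_2\pm r_3,\qquad \{r_1^2\le r_2^2\le r_3^2\}={\rm spec}\,(Q+{\mib p}{\mib p}^T).
\end{equation}
The four quark levels are $\varepsilon_d=|r_3+d|$, where $d$ runs over $\pm r_1\pm r_2$. For the L state they are $E$, $E$ and $|E\pm2\bar F|$, with $E=\sqrt{p^2+\bar F^2}$. For $Q={\rm diag}(a,a,b)$ they are
\begin{equation}\label{axial}
|E_\eta\pm\sqrt a|,\qquad E_\eta^2=p^2+a+b+2\eta\sqrt{ab+ap_3^2+bp_\perp^2},\qquad\eta=\pm .
\end{equation}
The case $a=0$ is the spectrum of Ref.~\cite{3}.

Next, pairing is included. Transposition followed by conjugation with $C\gamma_5\tau_2$ reverses $\Sigma_i$, $\gamma^0\tau_a$ and $i\gamma^0\gamma_5$, and fixes $\gamma_5$. It thus maps $H(-{\mib p})$ to $H({\mib p})$ for every $F$. As in Anderson's theorem \cite{11}, the 2SC condensate pairs exactly degenerate levels. With $\Delta$ normalized as in Ref.~\cite{3}, one color is unpaired and two have the energies ${\cal E}=\sqrt{(\varepsilon-\mu)^2+3\Delta^2}$. This agrees with the SP result of Ref.~\cite{4}; the form factor $f_p(\eta)$ of Ref.~\cite{3} is absent when the full pairing term is diagonalized. Omitting the negative-energy levels, as Refs.~\cite{1,2,3} do, we have
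\begin{align}
\Phi&=\frac s{2G}+\frac{3\Delta^2}{2G_c}-\int\frac{d^3p}{(2\pi)^3}\sum_dw(\varepsilon_d),\\
w(\varepsilon)&=T\ln\left(1+e^{-(\varepsilon-\mu)/T}\right)+2T\ln\left(2\cosh\frac{\cal E}{2T}\right)-(\varepsilon-\mu).\nonumber
\end{align}
The function $w$ is convex and vanishes at infinity. So $w(\varepsilon)=\int_0^\infty w''(\nu)(\nu-\varepsilon)_+d\nu$, where $x_+=\max(x,0)$. We regularize by restricting $\nu$ to $\nu<\Lambda$, with $0<\mu<\Lambda$:
\begin{align}
\Phi&=\frac s{2G}+\frac{3\Delta^2}{2G_c}-\frac1{2\pi^2}\int_0^\Lambda d\nu\,w''(\nu)\,k(Q,\nu),\label{Phi}\\
k(Q,\nu)&=\frac1{4\pi}\int d^3p\sum_dg(r_3+d),\qquad g(x)=(\nu-|x|)_+ .
\end{align}
At $T=\Delta=0$ one has $w''=3\delta(\nu-\mu)$, and for the SP state (\ref{Phi}) is exactly the potential of Ref.~\cite{3}. For $\Delta\ne0$ our regulator differs from the momentum cutoff used there. However, (\ref{main}) below shows that $k$ differs by only $O(\ln\nu)$ between two condensates of equal $s$, while $w''=O(\nu^{-3})$. Differences of $\Phi$ at equal $s$ and $\Delta$ thus stay finite as $\Lambda\to\infty$.

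Since $w''\ge0$, an inequality for $k$ that holds for all $\nu$ gives one for $\Phi$ at all $\mu$, $T$ and $\Delta$.

\section{Exact formula for the pressure of the Fermi sea}

Assume $q_1<q_2<q_3$; degenerate cases follow by continuity. Write ${\mib p}=(r^2-Q)^{1/2}{\mib n}$ with $r>F_3$ and $|{\mib n}|=1$. The rank-one determinant formula gives
\begin{equation}\label{det}
\det(\lambda-Q-{\mib p}{\mib p}^T)=(\lambda-r^2)\sum_jn_j^2\prod_{i\ne j}(\lambda-q_i).
\end{equation}
So $r_3=r$, while $r_1$ and $r_2$ depend only on ${\mib n}$ and satisfy $F_1\le r_1\le F_2\le r_2\le F_3$. They are the classical sphero-conal coordinates of ${\mib n}$. With $y(x)=\prod_j|x^2-q_j|^{1/2}$, the average over the unit sphere is
\begin{equation}\label{avg}
\langle\cdots\rangle=\frac2\pi\int_{F_1}^{F_2}dr_1\int_{F_2}^{F_3}dr_2\,\frac{r_1r_2(r_2^2-r_1^2)}{y(r_1)y(r_2)}\,(\cdots).
\end{equation}
The Jacobian of $(r,{\mib n})\mapsto{\mib p}$ is $\det(r^2-Q)^{1/2}\,r\,{\mib n}\cdot(r^2-Q)^{-1}{\mib n}$, so that
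\begin{equation}\label{ku}
k=\Big\langle\int_{F_3}^\infty dx\,u(x)\sum_dg(x+d)\Big\rangle,\qquad u(x)=\frac{x(x^2-r_1^2)(x^2-r_2^2)}{y(x)} .
\end{equation}
The product of $u(x)$ and the weight in (\ref{avg}) is antisymmetric in $x,r_1,r_2$. This gives a cancellation rule: $\langle\int_{F_j}^{F_{j+1}}u\,f\,dx\rangle=0$ whenever $f$ is symmetric under $x\leftrightarrow r_j$, for $j=1$ or $2$.

Consider the function
\begin{equation}
\Omega(z)=\frac{z(z^2-r_1^2)(z^2-r_2^2)}{\prod_j\sqrt{z^2-q_j}}=z^2+\frac s2-r_1^2-r_2^2+O(z^{-2}),
\end{equation}
which is analytic in the upper half plane. Its boundary values on $(0,F_1)$, $(F_1,F_2)$, $(F_2,F_3)$ and $(F_3,\infty)$ are $iu$, $-u$, $-iu$ and $u$. On the real axis its real part is even and its imaginary part is odd. The sum $\sum_dg(x+d)$ is even in $x$ and symmetric under $x\leftrightarrow r_1$. By the cancellation rule, the interval $(F_1,F_2)$ may be added to (\ref{ku}), which gives
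\begin{equation}
k=\frac12\Big\langle\int_{-\infty}^\infty dx\,{\rm Re}\,\Omega(x)\sum_dg(x+d)\Big\rangle .
\end{equation}
We insert the dispersion relation
\begin{equation}
{\rm Re}\,\Omega(x)=x^2+\frac s2-r_1^2-r_2^2+\frac1\pi\,{\rm P}\!\!\int\frac{{\rm Im}\,\Omega(x')}{x'-x}\,dx' .
\end{equation}
Since $\int g=\nu^2$, $\int x^2g=\nu^4/6$ and $\sum_dd^2=4(r_1^2+r_2^2)$, the polynomial part contributes
\begin{equation}
k_0=\frac{\nu^4}3+s\nu^2 .
\end{equation}
The remainder is $\pi^{-1}\langle\int_0^\infty{\rm Im}\,\Omega(x)\sum_dJ(x+d)\,dx\rangle$, where
\begin{equation}
J(x)={\rm P}\!\!\int\frac{g(x')}{x-x'}\,dx'=\int_0^x\ell(x')\,dx',\qquad \ell(x)=\ln\left|1-\frac{\nu^2}{x^2}\right| .
\end{equation}
On $(F_2,F_3)$, the terms $J(x+r_2\pm r_1)$ drop out by the cancellation rule, and $u(x)$ has the sign of $x-r_2$. Using that $J$ is odd, we arrive at
\begin{align}
k&=k_0+I_+-I_-,\label{main}\\
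I_+&=\frac1\pi\Big\langle\int_0^{F_1}dr\,u(r)\int_{-r}^rdx\,\big[\ell(x+r_2-r_1)+\ell(x+r_2+r_1)\big]\Big\rangle,\nonumber\\
I_-&=\frac1\pi\Big\langle\int_{F_2}^{F_3}dr\,|u(r)|\int_{-|r-r_2|}^{|r-r_2|}dx\,\ell(x+r_1)\Big\rangle .\nonumber
\end{align}
At $T=\Delta=0$, the term $k_0$ gives the known onset $\mu_c^2=\pi^2/3G$, which is the same for all twelve channels. The competition between them is decided by $I_\pm$.

\section{Spin-isospin locking versus spin polarization}

\subsection{Condensates of rank one or two}

For $F_1=0$ we have $I_+=0$. At fixed $r$ and $r_2$, the weight of $r_1$ in $I_-$ is
\begin{equation}
\frac{f(r_1)}{\sqrt{q_2-r_1^2}},\qquad f(r_1)=(r^2-r_1^2)\cdot\frac{r_2^2-r_1^2}{q_3-r_1^2}\cdot\sqrt{q_3-r_1^2} .
\end{equation}
Each factor of $f$ is positive and decreasing. So $f$ is a positive superposition of the step functions $\theta(t-r_1)$ with $0<t\le F_2$. With $\delta=|r-r_2|$, each step contributes
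\begin{equation}\label{step}
\frac12\int_{-\delta}^\delta dx\,[V(x+\nu)+V(x-\nu)-2V(x)],\qquad V(z)=\int_0^t\frac{\ln|z^2-x^2|}{\sqrt{q_2-x^2}}\,dx .
\end{equation}
The even function $V$ clearly increases for $z>t$. For $0<z<t$, we use the fact that the same integral over $(0,F_2)$ is independent of $z$. There $V$ equals a constant minus the integral over $(t,F_2)$, and is again nondecreasing. Among intervals of a given length, the integral of such a function is smallest on the centered one. Hence (\ref{step}) is nonnegative, and
\begin{equation}\label{rank2}
k(Q,\nu)\le k_0\qquad\text{for all $\nu>0$, if }{\rm rank}\,F\le2 .
\end{equation}
Equality holds for the planar state, $b=0$ in (\ref{axial}). There $E_\eta=|{\mib p}+\eta\sqrt a\,{\mib e}_3|$, and $k=2\int_{-\infty}^\infty x^2g(x-\sqrt a)\,dx=k_0$.

\subsection{The locked state}

In units $\bar F=1$, the L state has $r_1=r_2=1$ and $\Omega=z\sqrt{z^2-1}$. The calculation of \S3 gives
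\begin{align}
k_L-k_0&=\frac1\pi\int_0^1dr\,r\sqrt{1-r^2}\int_{-r}^rdx\,[\ell(x)+\ell(x+2)]\label{kL}\\
&=2[U(\nu)-U(0)]+U(2+\nu)+U(2-\nu)-2U(2),\label{kLU}
\end{align}
where $U(z)=(3\pi)^{-1}\int_{-1}^1(1-x^2)^{3/2}\ln|z-x|\,dx$ is even. For $z>0$,
\begin{equation}
U'(z)=\frac z2-\frac{z^3}3+\frac13(z^2-1)_+^{3/2}>0 .
\end{equation}
For $z\ge1$, the second derivative $U''=-\frac12(z-\sqrt{z^2-1})^2$ is negative and increasing.

If $\nu\le1$, the first term of (\ref{kLU}) is $\nu^2/2-\nu^4/6\ge\nu^2/3$. The other terms add up to
\begin{equation}
\int_{-\nu}^\nu(\nu-|t|)\,U''(2+t)\,dt\ \ge\ \frac{\nu^2}2[U''(1)+U''(2)]=-(2-\sqrt3)\nu^2>-\frac{\nu^2}3 .
\end{equation}
If $\nu\ge1$, we use $U(\nu)\ge U(1)$, $U(2+\nu)>U(2)$ and $U(2-\nu)\ge U(0)$. They give
\begin{equation}
k_L-k_0>2U(1)-U(0)-U(2)=\frac16-\int_1^2U'(z)\,dz>0,
\end{equation}
because $U'$ decreases from $U'(1)=1/6$. So $k_L>k_0$ for all $\nu>0$. Together with (\ref{Phi}) and (\ref{rank2}), this proves the first main result.

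\medskip\noindent
{\it For every $s>0$, $\mu$, $T$ and $\Delta$, and every $F$ of rank one or two with norm $\sqrt s$,}
\begin{equation}\label{R1}
\Phi_L(s,\Delta)<\Phi_{\rm planar}(s,\Delta)\le\Phi(F,\Delta).
\end{equation}

\subsection{Local instability of the spin polarized state}

Take $Q={\rm diag}(a,a,b)$ with $a<b$. By (\ref{axial}),
\begin{equation}\label{kax}
k=\int_0^\infty\varphi(E)\,[g(E+\sqrt a)+g(E-\sqrt a)]\,dE,
\end{equation}
where $4\pi\varphi$ is the density of states of the two branches $E_\eta$. Their level sets are the ellipses
\begin{equation}
p^2+a=b+E^2+2\sqrt b\,E\cos\theta,\qquad p_3=\pm\frac{\sqrt b\,E\sin\theta}{\sqrt{b-a}},\qquad0\le\theta\le\pi .
\end{equation}
From $d^3p=\pi\,d(p^2)\,dp_3$ we obtain
\begin{equation}\label{phi}
\varphi(E)=E\sqrt{\frac b{b-a}}\int d\theta\,|\sqrt b+E\cos\theta| .
\end{equation}
The condition $p_3^2\le p^2$ excludes the angles with $|b-a+\sqrt bE\cos\theta|<\sqrt aE$.

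Now set $s=1$ and $b=1-2a$, and expand $\varphi=\varphi_0+a\varphi_1+o(a)$. Let $A=\arcsin\min(1,1/E)$ and $R=(E^2-1)_+^{1/2}$. Then $\varphi_0=2E(A+R)$. The prefactor in (\ref{phi}) contributes $E(A+R)$ to $\varphi_1$, and the change of $b$ in the integrand contributes $-2EA$. For $E>1$, the excluded angles contribute $-E^3/R$, which is integrable at $E=1$. Therefore
\begin{equation}
\varphi_1=-EA-\frac ER\,\theta(E-1),\qquad
D(\nu)\equiv\frac{\partial k}{\partial a}\Big|_{a=0}=\varphi_0(\nu)+2\int_0^\nu(\nu-E)\,\varphi_1\,dE .
\end{equation}
We have $D(0)=0$ and, with $A$ and $R$ evaluated at $E=\nu$,
\begin{equation}
D'(\nu)=(2-\nu^2)A+R>0 .
\end{equation}
The sign is clear for $\nu\le\sqrt2$. For larger $\nu$ it follows from $A=\arctan(1/R)<1/R$. Thus $D>0$ for all $\nu>0$.

\medskip\noindent
{\it At any $\mu$, $T$ and $\Delta$, switching on $F_1=F_2$ at fixed $s$ lowers $\Phi$ at order $F_1^2$. No SP state, with or without a 2SC gap, is a local minimum of (\ref{Phi}).}

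\section{Spin-isospin locking versus general condensates}

We now allow any rank. Set $\bar F=1$ and assume $\nu^2\ge13$.

In $I_-$ the argument of $\ell$ is at most $F_3\le\sqrt3<\nu/\sqrt2$ in modulus. So $\ell>0$ there, and $I_-\ge0$. In $I_+$ the arguments are at most $F_1+F_2+F_3\le3<\nu$ in modulus, and in this range $\ell(x)$ decreases with $|x|$. We bound $I_+$ in three steps.

First, fix $r<F_1$ and put $\omega=(r_1^2-r^2)(r_2^2-r^2)$. The Cauchy-Schwarz inequality gives $(r_1+r_2)^2\ge4r_1r_2\ge4(r^2+\sqrt\omega)$. Reducing the shifts $r_2\mp r_1$ can only increase the inner integral of $I_+$. That integral is therefore at most $\chi(r,\sqrt\omega)$, where
\begin{equation}
\chi(r,t)=\int_{-r}^r[\ell(x)+\ell(x+2h)]\,dx,\qquad h=\sqrt{r^2+t} .
\end{equation}
The function $\chi$ decreases with $t$.

Second, $\omega\chi(r,\sqrt\omega)$ is concave in $\omega$. To see this, put $t=\sqrt\omega$, $z=x+2h\ge h$ and $f(\omega)=\ell(z)$. Then
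\begin{equation}
(\omega f)''=\frac1\omega(\omega^2f')',\qquad\omega^2f'=-\frac{\nu^2t^3}{hz(\nu^2-z^2)} .
\end{equation}
The last expression decreases with $t$, since $z$ increases and $\partial_t\ln(hz)=1/(2h^2)+1/(hz)<3/t$. We can thus apply Jensen's inequality to the average over ${\mib n}$. Define $v(r)$ by $v^6=\prod_j(q_j-r^2)$. Equation (\ref{det}) and the inequality of arithmetic and geometric means give
\begin{equation}
\bar\omega\equiv\langle\omega\rangle=\frac13\sum_j\prod_{i\ne j}(q_i-r^2)\ge v^4,\qquad r^2+v^2\le1 .
\end{equation}
Moreover $u=r\omega/v^3$ and $r\bar\omega\,dr/v^3=-v^2dv$. Hence
\begin{equation}
I_+\le\frac1\pi\int_0^{v_0}dv\,v^2\chi(r(v),v^2),\qquad v_0=(F_1F_2F_3)^{1/3}\le1 .
\end{equation}

Third, $\chi$ increases with $r$ in the region $h\le1$. With $\xi=r/h\in[0,1]$,
\begin{equation}
\partial_r\chi=2\ell(r)+(1+2\xi)\,\ell(2h+r)+(1-2\xi)\,\ell(2h-r).
\end{equation}
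Here $\ell(r)\ge\ln12$, $\ell(2h+r)\ge\ln(4/9)$ and $0<\ell(2h-r)\le\ell(r)$. So
\begin{equation}
\partial_r\chi\ge\ln12+3\ln\frac49=\ln\frac{768}{729}>0 .
\end{equation}
As $\chi(0,t)=0$, this also shows that $\chi>0$ for $r>0$. We conclude that
\begin{equation}
k-k_0\le\frac1\pi\int_0^{v_0}dv\,v^2\chi(\sqrt{1-v^2},v^2).
\end{equation}
For $v_0=1$, the right-hand side equals (\ref{kL}). Otherwise it is strictly smaller, and $v_0=1$ only if $F_1=F_2=F_3$. This proves the second main result.

\medskip\noindent
{\it At $T=\Delta=0$ and $0<s\le3\mu^2/13$, the L state is the unique minimum of $\Phi$, up to symmetry, among all $3\times4$ condensates of norm $\sqrt s$.}

\medskip
Some restriction on $s$ is necessary. For $\nu/\bar F\to0$, (\ref{kLU}) gives $k_L\simeq(2/\sqrt3)s\nu^2$. For $F_1:F_2:F_3=1:1:2$, on the other hand, (\ref{kax}) and (\ref{phi}) give $k\simeq\varphi(\sqrt a)\nu^2=(2\pi/3\sqrt3)s\nu^2$, which is larger.

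We next draw the consequences for the ground state, at $T=\Delta=0$.

(a) Along the direction $1:1:2$, the potential is unbounded below once $G\mu^2>\sqrt3\pi/2$. For $G=20$ GeV$^{-2}$, the value of Ref.~\cite{3}, this means $\mu>0.369$ GeV, whereas the SP onset is at $\mu_c=0.406$ GeV. At fixed $\mu>\mu_c$, the model without the sea therefore has a ground state only because of the one-component ansatz.

(b) At fixed quark density $\rho$, the energy $\max_\mu(\Phi+\mu\rho)$ is at least $s/2G$, so a minimizing $F$ exists. For $\rho>2\mu_c^3/\pi^2$ it is nonzero, because a planar state with chemical potential $\mu_c$ already lies below normal matter. Evaluating (\ref{R1}) at the chemical potential of the L state shows that (\ref{R1}) also holds for the energies. Thus, {\it above the onset density, the homogeneous state of lowest energy always has rank three.} A vector repulsion adds only a function of $\rho$ and does not alter this conclusion.

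(c) The comparisons at equal $s$ remain valid if any function of $s$ is added to $\Phi$. As an example, add a stabilizing term $\lambda s^2$ with $\lambda\ge10$. Since $\varepsilon_d\ge p-\sqrt{3s}$,
\begin{equation}
\Phi(F)-\Phi(0)\ge\lambda s^2-\frac{(\mu+\sqrt{3s})^4-\mu^4}{2\pi^2} .
\end{equation}
For $s\ge3\mu^2/13$ the numerator is less than $193s^2$, so the right-hand side is positive. For $\mu>\mu_c$ the left-hand side is negative at small $s$ in the planar direction. In this stabilized model, {\it the L phase is the unique homogeneous ground state for all $\mu>\mu_c$.}

\section{Effect of the Dirac sea}

With the sea and a three-momentum cutoff, as in Refs.~\cite{4,7}, the potential at $T=\Delta=0$ and $0<\mu<\Lambda$ is
\begin{equation}
\Phi=\frac s{2G}-\frac3{2\pi^2}K,\qquad K=\frac1{4\pi}\int_{p<\Lambda}d^3p\sum_d\max(\varepsilon_d,\mu).
\end{equation}
The function $K$ is smooth near $F=0$. To see this, split $\max(|x|,\mu)$ into a smooth even function and a remainder supported near $|x|=\mu$. The first part gives the trace of a smooth function of $H$. The second involves only the sum of the volumes enclosed by the four Fermi surfaces at energies near $\mu$. In each direction this is a symmetric function of an isolated group of four roots $p$ of $\det(\varepsilon-H)=0$, and so it is analytic in $F$.

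Being even in each $F_j$, $K$ is a smooth symmetric function of the $q_j$ \cite{12}. Its quartic part is then a combination of $s^2$ and $W=s^2-2\,{\rm tr}\,Q^2$, and two states suffice to determine it.

For the planar state, $W=0$ and $\sum_d\varepsilon_d=2\sum_\eta\max(E_\eta,\sqrt a)$. Integration gives, for small $s$,
\begin{equation}
K=k_0(\mu)+\Lambda^4+\frac{\Lambda^2s}3+\frac{s^2}{15} .
\end{equation}
For the L state, $W=3\bar F^4$ and
\begin{equation}
K=4\int_0^\Lambda p^2E\,dp+2B(\mu)+B(\mu+2\bar F)+B(\mu-2\bar F),
\end{equation}
where $B(x)=\int_0^\infty p^2(x-E)_+dp$. Up to $O(\bar F^6)$,
\begin{align}
B(x)&=\frac{x^4}{12}-\frac{x^2\bar F^2}4+\bar F^4\left(\frac3{32}+\frac18\ln\frac{2x}{\bar F}\right),\nonumber\\
\int_0^\Lambda p^2E\,dp&=\frac{\Lambda^4}4+\frac{\Lambda^2\bar F^2}4+\bar F^4\left(\frac1{32}-\frac18\ln\frac{2\Lambda}{\bar F}\right).
\end{align}
The quartic term of the L state is thus $[\frac76-\frac12\ln(\Lambda/\mu)]\bar F^4$. Combining the two states, we obtain
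\begin{equation}\label{GL}
K=K(0)+\left(\mu^2+\frac{\Lambda^2}3\right)s+\frac{s^2}{15}+\frac16\left(\frac{17}{15}-\ln\frac\Lambda\mu\right)W+O(s^3).
\end{equation}

The quadratic term of $\Phi$ vanishes at $3\mu^2+\Lambda^2=\pi^2/G$. In the SP direction, $W=-s^2$, the onset is continuous if $\ln(\Lambda/\mu)<11/15$. In the planar direction, however, the quartic term of $\Phi$ is negative for every $\Lambda$. A planar state therefore lies below the normal state already before this point. Thus, {\it the continuous SP onset is always preempted by a first-order transition.}

Furthermore, $W$ is strictly concave in the $q_j$ at fixed $s$, and the Hessian of the remainder in (\ref{GL}) is $O(s)$. For $\Lambda<e^{17/15}\mu\simeq3.1\mu$ and small $s$, $K$ is therefore strictly concave and symmetric at fixed $s$. {\it The L state is then the unique optimum at fixed $s$, and the SP state is unstable.} The parameters $G=11$ GeV$^{-2}$ and $\Lambda=0.631$ GeV of Ref.~\cite{4} give an onset at $\mu=0.408$ GeV, where $\Lambda/\mu=1.55$, well inside this range.

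\section{Summary}

In the model of Ref.~\cite{3}, the spin polarized solution is unstable against other components of the same tensor interaction, whether or not it coexists with 2SC. Above the onset density, the lowest homogeneous state of cold unpaired matter has a condensate of rank three. For a given $s\le3\mu^2/13$, the best such condensate is exactly the spin-isospin locked one. This state preserves joint rotations in space and isospace, and it contains electrically charged condensates.

The limits of these results are as follows. The optimal rank-three shape has not been determined for larger $s$, or for nonzero $T$ or $\Delta$. With the sea, only small $s$ at $T=\Delta=0$ is covered. The coefficient of $W$ depends on the regulator, and the medium separation scheme of Ref.~\cite{6} has not been treated. No symmetry forbids a chiral condensate in the L state; allowing one can only lower its potential further relative to the massless SP state. Charge neutrality and inhomogeneous states lie outside the present analysis.

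\end{document}
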